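\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Env}{Env}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Self dual subvarieties of quadrics and Cayley varieties}
\author{Claude}
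\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

The lines of $\PP^3$ which meet a curve, or which touch a surface, form a hypersurface $Z=Q\cap\{F=0\}$ in the Klein quadric $Q=G(1,3)\subset\PP^5$. Cayley characterized these hypersurfaces by the differential equation $\langle\nabla F,\nabla F\rangle=0$ on $Z$. The main theorem of Catanese's article \cite{cat} adds a third equivalent condition: $Z$ equals its dual variety $Z^\vee$, when $\PP^5$ is identified with its dual by means of $Q$.

The equivalence of the first two conditions is known in much greater generality. Gelfand, Kapranov and Zelevinsky \cite[Ch.~4]{gkz} proved it for hypersurfaces in any Grassmannian (see also \cite{kohn}), and Kohn and Mathews \cite{km} for subvarieties of any codimension. To our knowledge, the third condition has not been extended beyond 3-folds in $G(1,3)$. Chaput \cite{chaput} studied a duality for subvarieties of homogeneous spaces, but it is different from projective duality. As for self dual varieties in general, the smooth ones are classified by work of Ein \cite{ein}, recently completed by Fedorov \cite{fed}, and many singular ones arise from nilpotent orbits \cite{pt}.

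In this paper we extend Catanese's theorem to every dimension and codimension, and we determine all the homogeneous varieties in which such a theorem holds.

We first treat a smooth quadric $Q$ of any dimension $n\geq 3$ (see Theorem \ref{quadric}). A subvariety $Z\subsetneq Q$ of any codimension is self dual if and only if its ideal is closed under the Cayley bracket, and if and only if it is swept out by a Legendrian family of lines. The family is unique. This gives a construction of all self dual subvarieties of $Q$: up to a reflection, they are in bijection with the subvarieties of an $(n-1)$-dimensional quadric which are \emph{not} self dual.

Let now $X$ be any rational homogeneous variety, in any homogeneous embedding, and write $\df Z=\codim Z^\vee-1$ for the dual defect. Every subvariety $Z\subsetneq X$ satisfies
$$\dim Z+\df Z\ \leq\ \dim X+\df X,$$
with equality if and only if $Z^\vee\subset X^\vee$. We then call $Z$ \emph{extremal}. In a quadric, extremal means self dual.

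Our main result (see Theorem \ref{main}) lists all extremal pairs $(X,Z)$. Apart from some Segre products, $X$ must be a quadric, a Grassmannian of lines $G(1,2m-1)$, or the Cayley plane $\OP$. In these three cases the extremal subvarieties are the solutions of a system of Cayley equations, they are in bijection with the Legendrian subvarieties of the adjoint variety, and their duals are explicit (Theorem \ref{cayley}).

We then classify the hypersurfaces of all Grassmannians, with arbitrary singularities, whose dual variety is not a hypersurface (Theorem \ref{grass}). Projective spaces aside, they exist only in Grassmannians of lines, and there the answer depends on parity. For lines in an odd dimensional space they are the honest and the tangential Cayley hypersurfaces. For lines in an even dimensional space they are the honest ones and the hyperplane sections.

The last section drops homogeneity. Among all smooth varieties of Picard number one whose dual is a hypersurface, the three families above are exactly those with the largest possible supply of extremal subvarieties (Theorem \ref{smooth}). Only this last result uses \cite{fed}.

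Several ideas are borrowed. Proposition \ref{extremal} extends the biduality argument of \cite{cat}. The passage through Legendrian varieties is modelled on \cite[Ch.~4]{gkz}. The contact structure on the lines of a quadric, and its relation to a hyperplane section, belong to Lie sphere geometry \cite{cecil}; it is also classical that lightlike hypersurfaces are ruled by isotropic geodesics (see \cite{ag}). Proposition \ref{isotropic} adapts to singular varieties Ein's use of the Hessian along a contact locus \cite{ein}.

Two questions remain open. We do not know whether, in Theorem \ref{smooth}, a single extremal subvariety through each general point would suffice. And we do not classify the dual defective hypersurfaces of the spinor tenfold. Besides projective space, this is the only homogeneous variety of a simple group for which our results do not give that classification.

\section{Notation and preliminaries}

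We work over $\CC$, in a projective space $\PP=\PP(V)$ of dimension $N$. Varieties are reduced and irreducible, and subvarieties are closed. The Grassmannian of $k$-planes in $\PP^m$ is $G(k,m)$. A hat denotes an affine cone. We use the same letter for a point and for a chosen vector over it, so that $T_xZ=\hat T_xZ/\CC x$ at a smooth point $x$ of $Z\subset\PP$.

We write $N_xZ\subset V^*$ for the annihilator of $\hat T_xZ$. If $Z$ lies in a smooth variety $X$, then $(T_xZ)^\circ\subset T^*_xX$ denotes its conormal space in $X$.

\subsection{Dual varieties and Hessians}

We refer to \cite[Ch.~1]{gkz} and \cite{tev}. The conormal variety $C_Z$ of $Z\subsetneq\PP$ is the closure of the set of pairs $(x,h)$ with $x\in Z_\reg$ and $h\in\PP(N_xZ)$. It has dimension $N-1$, and its second projection is $Z^\vee$. We put $\df Z=N-1-\dim Z^\vee$, and $\df\PP^N=N$.

The biduality theorem says that $C_Z=C_{Z^\vee}$. Hence the fibre of $C_Z$ over a smooth point $h$ of $Z^\vee$ is the linear space
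$$\Pi_h(Z):=\PP(N_hZ^\vee)\subset Z,$$
of dimension $\df Z$.

For $h\in N_xZ$, the Hessian $q_h$ is the symmetric form on $T_xZ$ given by $q_h(v,w)=h(\partial_vw)$, where $w$ is extended to a local section of $\hat TZ$. We also view it as a form on $\hat T_xZ$. Differentiating $h(w)=0$, we find that the tangent vectors $(\dot x,\dot h)$ to $C_Z$ are described by
\begin{equation}\label{tangent}
\dot h(w)=-q_h(\dot x,w)\qquad\text{for all } w\in\hat T_xZ.
\end{equation}
In particular, if $(x,h)\in C_Z$ with $x\in Z_\reg$ and $h\in Z^\vee_\reg$, then
\begin{equation}\label{kernel}
\ker q_h=T_x\Pi_h(Z).
\end{equation}

\subsection{Lines}\label{lines}

Let $X\subset\PP$ be smooth of dimension $n$, and let $\sC_x\subset\PP(T_xX)$ be the set of directions of the lines of $X$ through $x$. All Hessians vanish on $\sC_x$.

If $X$ is an intersection of quadrics, then $\sC_x$ is exactly their common zero set. Indeed, if $A$ is the bilinear form of a quadric containing $X$, then $h=A(x,\cdot)$ lies in $N_xX$ and $q_h(v,v)=-A(v,v)$.

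A line $\ell\subset X$ is free if its normal bundle is globally generated. This holds for all lines through a general point, and for all lines if $X$ is homogeneous. For a free line, with $i=-K_X\cdot\ell$, one has
$$\sN_{\ell/X}=\hol(1)^{i-2}\oplus\hol^{n+1-i}.$$
For $x\in\ell$, the cone $\hat\sC_x$ is then smooth of dimension $i-1$ at the direction of $\ell$. Its conormal space there is $H^0(\sN^*_{\ell/X})$, embedded in $T_x^*X$ by evaluation at $x$ (see \cite[\S1]{hwang}).

\subsection{Homogeneous varieties}\label{homog}

By a homogeneous variety we mean the closed orbit $X=G/P\subset\PP(V)$ of a nontrivial irreducible representation of a semisimple group $G$. It is an intersection of quadrics \cite{lich}, and a Segre product of homogeneous varieties of simple groups.

By a theorem of Knop and Menzel \cite{knop}, the homogeneous varieties of simple groups with positive defect are
\begin{equation}\label{KM}
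\PP^k\ \ (\df=k),\qquad G(1,2m),\ m\geq2\ \ (\df=2),\qquad \Sp_5\ \ (\df=4),
\end{equation}
in their minimal embeddings. Here $\Sp_k$ is the spinor variety of $\mathrm{Spin}_{2k}$.

The Killing form $\kappa$ identifies the cotangent space at the base point $x$ with the nilradical $\fn$ of the Lie algebra of $P$. Suppose that $G$ is simple, that $\fn$ is abelian (so $X$ is Hermitian symmetric), and that the embedding is minimal. Then $T_xX$ is an irreducible $P$-module and $\sC_x$ is the closed orbit in $\PP(T_xX)$. The closed orbit in $\PP(\fn)$ has the same dimension, and contains the highest root vector. Omitting projective spaces, the list is as follows \cite{lm}, \cite{tev}.
\begin{equation}\label{table}
\begin{array}{l|c|c|c}
X&\sC_x&\codim\sC_x&\df\sC_x\\ \hline
Q^n,\ n\geq3&Q^{n-2}&1&0\\
G(a,a+b+1),\ 1\leq a\leq b&\PP^a\times\PP^b&ab&b-a\\
\text{Lagrangian Grassmannian of }\CC^{2k},\ k\geq3&v_2(\PP^{k-1})&\binom k2&0\\
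\Sp_k,\ k\geq5&G(1,k-1)&\binom{k-2}2&0\text{ or }2\\
\OP=E_6/P_1&\Sp_5&5&4\\
E_7/P_7&\OP&10&0
\end{array}
\end{equation}
The equality $\dim\sC_x^\vee=\dim\sC_x$ means $\df\sC_x=\codim\sC_x-1$. So it holds precisely for quadrics, Grassmannians of lines, $\Sp_5$ and $\OP$.

\subsection{Legendrian varieties}

A subvariety of a contact manifold of dimension $2d+1$ is integral if the contact form vanishes on its smooth locus. It then has dimension at most $d$, and it is called Legendrian if it has dimension $d$. For a smooth variety $X$, the Legendrian subvarieties of $\PP(T^*X)$ are exactly the conormal varieties of the proper subvarieties of $X$ (see \cite[Ch.~1, \S3]{gkz}).

For $G$ simple, the adjoint variety $Y\subset\PP(\fg)$ is the orbit of the highest root vector. It is a contact manifold. Its contact form is given on the cone by $\theta_e([a,e])=\kappa(e,a)$ for $a\in\fg$.

\section{The Cayley equations and duality}

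In this section $X\subsetneq\PP$ is any smooth variety of dimension $n$. Put $U=X^\vee_\reg$, and let $X^\circ$ be the dense open set of those $x\in X$ for which $\PP(N_xX)$ meets $U$. If $X$ is homogeneous, then $X^\circ=X$. We consider only subvarieties $Z\subset X$ which meet $X^\circ$, and we put
$$Z^\sharp:=\bigcup_{x\in Z}\PP(N_xX).$$
This is the variety of hyperplanes tangent to $X$ at some point of $Z$.

\begin{prop}\label{extremal}
Let $Z$ have codimension $p$ in $X$. Then $\df Z\leq\df X+p$, and
$$\df Z=\df X+p\iff Z^\vee=Z^\sharp\iff Z^\vee\subset X^\vee.$$
If these conditions hold, then $\Pi_h(X)\subset Z$ for all $h\in Z^\sharp\cap U$.
\end{prop}

\begin{proof}
The part of $C_X$ lying over $Z$ is irreducible of dimension $N-1-p$. Its image $Z^\sharp$ meets $U$ and is contained in $Z^\vee\cap X^\vee$. Its fibre over $h\in U$ is $\Pi_h(X)\cap Z$. Hence
$$\dim Z^\vee\geq\dim Z^\sharp\geq N-1-p-\df X.$$
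This gives the inequality and the implications from left to right.

Suppose that $Z^\vee\subset X^\vee$. A general $h\in Z^\vee$ is a smooth point of both varieties, so $\Pi_h(X)\subset\Pi_h(Z)\subset Z$. Thus $h\in Z^\sharp$, and the fibre over $h$ has dimension $\df X$. Both displayed inequalities are therefore equalities. The last assertion follows by continuity.
\end{proof}

\begin{defin}
A subvariety $Z\subsetneq X$ is {\bf extremal} if it satisfies these conditions.
\end{defin}

For the rest of the section assume that $\df X=0$. Then $U$ is identified with an open subset of $C_X$, and the point of contact defines a smooth surjective morphism $\gamma\colon U\to X^\circ$. By \eqref{kernel}, for $h\in\gamma^{-1}(x)$ the Hessian is an isomorphism $q_h\colon T_xX\to T_x^*X$.

\begin{defin}
The {\bf Cayley brackets} at $x\in X^\circ$ are the forms
$$\{\xi,\eta\}_h:=\eta(q_h^{-1}\xi),\qquad \xi,\eta\in T_x^*X,\quad h\in\gamma^{-1}(x).$$
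Let $D_x$ be the cone of those $\xi$ with $\{\xi,\xi\}_h=0$ for all $h\in\gamma^{-1}(x)$. We say that $Z$ satisfies the {\bf Cayley equations} if $(T_xZ)^\circ\subset D_x$ for general $x\in Z$. Equivalently, $\{dF,dF'\}_h=0$ for all such $x,h$ and all forms $F,F'$ vanishing on $Z$.
\end{defin}

\begin{lem}\label{sharp}
Let $x\in Z_\reg\cap X^\circ$ and $h\in\gamma^{-1}(x)$. Then $Z^\sharp$ is smooth at $h$, and $\PP(N_hZ^\sharp)$ is the linear space through $x$ with tangent space $q_h^{-1}((T_xZ)^\circ)$.
\end{lem}

\begin{proof}
We have $Z^\sharp\cap U=\gamma^{-1}(Z)$, which is smooth at $h$, of codimension $p+1$ in $\PP(V^*)$. By \eqref{tangent}, its tangent space annihilates every $w\in\hat T_xX$ with $q_h(T_xZ,w)=0$. These $w$ form a space of dimension $p+1$, which is therefore $N_hZ^\sharp$.
\end{proof}

\begin{prop}\label{isotropic}
Let $Z$ be extremal, let $x,h$ be as in the lemma, and let $0\neq\xi\in(T_xZ)^\circ$.
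\begin{itemize}
\item[a)] The vector $q_h^{-1}\xi$ is the direction of a line $\ell\subset Z$. In particular $\xi\in D_x$.
\item[b)] Every $\eta\in H^0(\sN^*_{\ell/X})$ satisfies $\{\eta(x),\eta(x)\}_h=0$.
\item[c)] If $\ell$ is free, then $i=-K_X\cdot\ell$ satisfies $n\leq2(i-1)$.
\end{itemize}
\end{prop}

\begin{proof}
Since $Z^\vee=Z^\sharp$, the linear space of Lemma \ref{sharp} is $\Pi=\Pi_h(Z)\subset Z$. This gives the line $\ell\subset\Pi$. As $q_h$ vanishes on its direction, $\{\xi,\xi\}_h=0$, and a) follows.

For $y\in\hat\Pi=N_hZ^\vee$, let $r_y$ be the Hessian of $y$ on $Z^\vee$ at $h$. It is a symmetric form on $\hat T_hZ^\vee=\Ann\hat\Pi$, and it is linear in $y$. If $y\in Z_\reg$, its kernel is $N_yZ\supset N_yX$, by \eqref{kernel} applied to $Z^\vee$. Such $y$ are dense in $\Pi$, and the spaces $N_yX$ form a vector bundle because $X$ is smooth. So $N_yX\subset\ker r_y$ for every $y\in\Pi$.

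The quotients $\Ann\hat\Pi/N_yX$ are the fibres of $\sN^*_{\Pi/X}(1)$. Thus $r$ is a symmetric form on this bundle with values in $\hol_\Pi(1)$, that is, a homomorphism
$$r\colon S^2\sN^*_{\Pi/X}\to\hol_\Pi(-1).$$
The section $\eta$ has zero image in $\sN^*_{\ell/\Pi}=\hol(-1)^{p-1}$, so it is a section of $\sN^*_{\Pi/X}|_\ell$. Therefore $r(\eta,\eta)\in H^0(\hol_\ell(-1))=0$.

It remains to compute $r_x$. It is the restriction of the Hessian of $x$ on $X^\vee$ at $h$. Let $a,b\in\Ann\hat\Pi$ have images $\bar a,\bar b\in T_x^*X$. By \eqref{tangent} for $X$, the tangent vector to $C_X$ with $\dot h=a$ has $\dot x=-q_h^{-1}\bar a$. By \eqref{tangent} for $X^\vee$, we get $r_x(a,b)=-b(\dot x)=\{\bar a,\bar b\}_h$. This proves b).

Finally, if $\ell$ is free, b) gives an isotropic subspace of dimension $n+1-i$ for a nondegenerate form on $T^*_xX$. Hence $n+1-i\leq n/2$.
\end{proof}

\begin{prop}\label{criterion}
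Assume moreover that $X$ is an intersection of quadrics. Then $q_h^{-1}D_x\subset\hat\sC_x$ for $h\in\gamma^{-1}(x)$, and $Z\subsetneq X$ is extremal if and only if it satisfies the Cayley equations.
\end{prop}

\begin{proof}
Let $\xi\in D_x$ and $v=q_h^{-1}\xi$. Differentiate the identity $\{\xi,\xi\}_h=0$ with respect to $h$, in a direction $h'\in N_xX$. The result is $q_{h'}(v,v)=0$. As $h'$ is arbitrary, $v\in\hat\sC_x$ by \S\ref{lines}.

Extremal varieties satisfy the Cayley equations by Proposition \ref{isotropic}. Conversely, suppose that $Z$ satisfies them, and put $W=(Z^\sharp)^\vee$. For general $h\in Z^\sharp$, Lemma \ref{sharp} and the first assertion show that $\PP(N_hZ^\sharp)$ is a union of lines of $X$ through $\gamma(h)$. Hence $Z\subset W\subset X$. Now $W^\sharp\subset W^\vee=Z^\sharp$, so $\gamma^{-1}(W)\subset\gamma^{-1}(Z)$. Thus $W=Z$, and $Z^\vee=Z^\sharp$.
\end{proof}

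The supply of extremal subvarieties at $x\in X^\circ$ is measured by the following cone.

\begin{defin}\label{Ex}
Let $E_x\subset T_x^*X$ be the Zariski closure of the union of $\{0\}$ and of the spaces $(T_xZ)^\circ$, where $Z$ runs over the extremal subvarieties having $x$ as a smooth point.
\end{defin}

\begin{cor}\label{vmrt}
Suppose that all lines through $x$ are free, and let $h\in\gamma^{-1}(x)$. Then $q_h^{-1}E_x\subset\hat\sC_x$. If $q_h^{-1}E_x$ contains the cone over a component $\sC$ of $\sC_x$, then $\sC^\vee=q_h(\sC)$.
\end{cor}

\begin{proof}
The inclusion follows from Proposition \ref{isotropic} a). By b) and \S\ref{lines}, the conormal space of $\hat\sC$ is isotropic for $\{\,,\}_h$ at a dense set of points. Hence $\sC^\vee$ lies in the dual of the smooth quadric $\{q_h=0\}\supset\sC$. We conclude by Proposition \ref{extremal}, applied to this quadric. (If $n=2$, then $\sC$ is a point and the assertion is clear.)
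\end{proof}

\section{Cayley varieties and self dual varieties}

We say that $X$ is {\bf of Klein type} if it is one of the following homogeneous varieties, in its minimal embedding:
$$
\begin{array}{l|c|c|c|l|c|c}
X&G&n&i&X^\vee&\dim Y&\PP(eV)\\ \hline
Q^n,\ n\geq3&SO_{n+2}&n&n&\text{quadric}&2n-3&\PP^1\\
G(1,2m-1),\ m\geq2&SL_{2m}&4m-4&2m&\text{Pfaffian}&4m-3&\PP^{2m-3}\\
\OP&E_6&16&12&\text{Cartan cubic}&21&\PP^5
\end{array}
$$
Here $e$ is a point of the adjoint variety $Y$, viewed as an endomorphism of $V$. In each case $X^\vee$ is a hypersurface, $\dim Y=2i-3$ and $\dim\PP(eV)=n+1-i$.

For a quadric, $Y$ is the variety of its lines, and $\PP(eV)$ is the line corresponding to $e$. For $G(1,2m-1)$, a point of $Y$ is a flag $y\in H$, with $H$ a hyperplane of $\PP^{2m-1}$, and $\PP(eV)$ consists of the lines in $H$ through $y$.

\begin{defin}
A {\bf Cayley variety} is a variety of the form
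$$Z_\Lambda=\bigcup_{e\in\Lambda}\PP(eV),$$
where $\Lambda\subset Y$ is a Legendrian subvariety.
\end{defin}

\begin{theo}\label{cayley}
Let $X$ be of Klein type. Every Cayley variety $Z_\Lambda$ is a proper subvariety of $X$, and determines $\Lambda$. For a subvariety $Z\subset X$ of codimension $p\geq1$, the following are equivalent:
\begin{itemize}
\item[1)] $Z$ is a Cayley variety;
\item[2)] $Z$ satisfies the Cayley equations;
\item[3)] $Z^\vee=Z^\sharp$;
\item[4)] $\df Z\geq p$.
\end{itemize}
\end{theo}

\begin{proof}
Conditions 2), 3) and 4) are equivalent by Propositions \ref{extremal} and \ref{criterion}. To compare them with 1), we first compute $D_x$.

Let $x$ be the base point and $h\in\gamma^{-1}(x)$. As $\sC_x$ lies on the smooth quadric $\{q_h=0\}$, we have $q_h(\sC_x)\subset\sC_x^\vee$. By \eqref{table} the dimensions agree, so $q_h(\sC_x)=\sC_x^\vee$ for every such $h$. It follows that $\sC_x^\vee\subset\PP(D_x)$, and Proposition \ref{criterion} gives the opposite inclusion. So $\PP(D_x)$ is an irreducible $P$-stable subvariety of $\PP(\fn)$, of dimension $i-2$. It contains the closed orbit, and hence equals it.

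The union $M\subset\PP(T^*X)$ of all the $\PP(D_x)$ is therefore a closed $G$-orbit of dimension $n+i-2$. Its points are pairs $(x,e)$ with $e\in Y$, and we get an equivariant map $\mu\colon M\to Y$.

We claim that the fibre $\mu^{-1}(e)$, viewed in $X$, is $\PP(eV)$. The highest weight of $V$ takes the value $1$ on the coroot of the highest root. So the highest weight vector lies in the image of the highest root vector, and by equivariance $x\in\PP(eV)$ for all $(x,e)\in M$. The fibre is closed, of dimension $n+i-2-(2i-3)=\dim\PP(eV)$, and the claim follows.

Every tangent vector to the cone over $M$ at $(x,e)$ is induced by some $a\in\fg$. The Liouville form of $T^*X$ takes on it the value $\kappa(e,a)=\theta_e([a,e])$. So the contact form of $\PP(T^*X)$ restricts on $M$ to $\mu^*\theta$.

Let now $\Lambda\subset Y$ be Legendrian, so that $\dim\Lambda=i-2$. Then $\mu^{-1}(\Lambda)$ is irreducible and integral, of dimension $(i-2)+(n+1-i)=n-1$. It is thus the conormal variety of a proper subvariety of $X$, namely of its projection $Z_\Lambda$. Hence $Z_\Lambda$ determines $\Lambda$ and satisfies 2).

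Conversely, suppose that $Z$ satisfies 2). Its conormal variety $\Gamma\subset\PP(T^*X)$ lies in $M$. The image $\Lambda=\mu(\Gamma)$ is integral, so $\dim\Lambda\leq i-2$. Since $\Gamma\subset\mu^{-1}(\Lambda)$ has dimension $n-1$, we must have $\dim\Lambda=i-2$ and $\Gamma=\mu^{-1}(\Lambda)$. Thus $Z=Z_\Lambda$.
\end{proof}

\subsection{Self dual subvarieties of a quadric}

Let $Q\subset\PP^{n+1}$ be a smooth quadric, with $n\geq3$. Its bilinear form $\langle\,,\rangle$ identifies $V$ with $V^*$. As in \cite{cat}, put $\{F,F'\}=\langle\nabla F,\nabla F'\rangle$.

Fix a point $o\notin Q$. Let $Q'=Q\cap o^\perp$, and let $\sigma$ be the reflection in $o^\perp$. For a subvariety $S\subset Q'$, consider the lines of $Q$ which are not contained in $Q'$, pass through a smooth point $s$ of $S$, and are orthogonal to $\hat T_sS$. Let $\Env(S)$ be the closure of their union. In Lie's language, it consists of the oriented spheres tangent to $S$. Self duality of $S$ will refer to the space $\PP(o^\perp)$ and the quadric $Q'$.

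\begin{theo}\label{quadric}
For a subvariety $Z\subsetneq Q$ of any codimension, with ideal $I_Z$, the following are equivalent:
\begin{itemize}
\item[1)] $Z$ is the union of a Legendrian family of lines of $Q$;
\item[2)] $\{I_Z,I_Z\}\subset I_Z$;
\item[3)] $Z=Z^\vee$;
\item[4)] $\dim Z^\vee\leq\dim Z$;
\item[5)] $Z\cup\sigma(Z)=\Env(S)$ for a subvariety $S\subset Q'$ which is not self dual.
\end{itemize}
The family in 1) and the variety $S$ in 5) are unique, and every subvariety $S\subset Q'$ which is not self dual occurs.
\end{theo}

\begin{proof}
Here $N_xQ=\CC x$, so $Z^\sharp=Z$. The space $N_xZ\subset x^\perp$ is spanned by the gradients of the elements of $I_Z$, and $(T_xZ)^\circ=N_xZ/\CC x$. The only Cayley bracket is, up to a scalar, the one induced by $\langle\,,\rangle$. So 1)--4) are the four conditions of Theorem \ref{cayley}.

For 5), let $Y'\subset Y$ be the open set of lines not contained in $Q'$. Every Legendrian $\Lambda$ meets $Y'$. Otherwise $Z_\Lambda\subset o^\perp$, which would give $o\in Z_\Lambda^\vee=Z_\Lambda\subset Q$.

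A line of $Y'$ is spanned by a point $s\in Q'$ and a vector $o+\nu$, where
$$\nu\in(s^\perp\cap o^\perp)/\CC s,\qquad\langle\nu,\nu\rangle=-\langle o,o\rangle.$$
The reflection $\sigma$ changes the sign of $\nu$. Sending the line to $(s,\langle\nu,\cdot\rangle)$ therefore defines an \'etale double cover $\pi$, with involution $\sigma$, from $Y'$ onto the set $\Omega\subset\PP(T^*Q')$ of non isotropic covectors. Up to a scalar, the contact form of $Y$ is $\langle ds,o+\nu\rangle=\langle ds,\nu\rangle$. So $\pi$ preserves the contact structures.

Thus the pairs $\{\Lambda,\sigma\Lambda\}$ correspond bijectively to the Legendrian subvarieties of $\Omega$, that is, to the subvarieties $S\subsetneq Q'$ whose conormal variety meets $\Omega$. By Proposition \ref{criterion} for $Q'$, these are the $S$ which are not self dual. By construction, $\Env(S)=Z_\Lambda\cup\sigma(Z_\Lambda)$.
\end{proof}

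\subsection{First examples}

\begin{example}\label{linecomplex}
For $X=G(1,2m-1)$ we have $Y=\PP(T^*\PP^{2m-1})$, so $\Lambda$ is the conormal variety of some $S\subsetneq\PP^{2m-1}$. If $\codim S\geq2$, then $Z_\Lambda$ consists of the lines meeting $S$, and has codimension $\codim S-1$. If $S$ is a hypersurface, then $Z_\Lambda$ is the closure of the set of its tangent lines; this is a hypersurface unless $S$ is a hyperplane.

The cone $D_x$ consists of the homomorphisms of rank at most one, so here the equivalence of 1) and 2) in Theorem \ref{cayley} is that of \cite{gkz} and \cite{km}. For $m=2$ and $p=1$ we recover Catanese's theorem.
\end{example}

\begin{example}
Let $X$ be of Klein type and let $f$ be the equation of $X^\vee$. Then $\gamma=df$, and $X^\vee$ is smooth in codimension one. Hence an irreducible hypersurface $Z=X\cap\{F=0\}$ is a Cayley variety if and only if
$$Z^\vee=\{h\mid f(h)=0,\ F(df(h))=0\}.$$
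For a quadric $df$ is the polarity, and this reads $Z^\vee=Z$. For $G(1,2m-1)$ it says that $Z^\vee$ is the closure of the set of skew forms whose kernel is a line belonging to $Z$.
\end{example}

\begin{example}
Condition 2) of Theorem \ref{quadric} says that $N_xZ$ is isotropic, so $p\leq n/2$. All these codimensions occur, for instance for the components of $Q\cap K^\perp$ with $K\subset V$ isotropic of dimension $p$. If $n=2k$, every subvariety of $Q$ covered by linear spaces $\PP^k$ is self dual, since its tangent spaces contain maximal isotropic subspaces.

The self dual nilpotent orbit closures of \cite{pt} lie on the quadric defined by the Killing form. So Theorem \ref{quadric} produces them and the Cayley 3-folds by one and the same construction.
\end{example}

\section{Extremal subvarieties of homogeneous varieties}

\begin{theo}\label{main}
Let $X\subset\PP$ be a homogeneous variety and let $Z\subsetneq X$ be a subvariety. Then $\dim Z+\df Z\leq\dim X+\df X$. Equality holds if and only if $Z^\vee\subset X^\vee$, and this happens exactly in the following cases:
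\begin{itemize}
\item[a)] $X$ is $Q^n$ with $n\geq3$, or $G(1,2m-1)$ with $m\geq2$, or $\OP$, minimally embedded, and $Z$ is a Cayley variety;
\item[b)] $X=X'\times X''$ is a Segre product, $X'$ is in the list \eqref{KM}, $\dim X''\leq\df X'$, and $Z=X'\times Z''$ for a subvariety $Z''\subsetneq X''$.
\end{itemize}
\end{theo}

If $X=\PP$, the inequality is strict and $X^\vee$ is empty. So assume $X\neq\PP$. By Proposition \ref{extremal} and Theorem \ref{cayley}, we have to show that the pairs in b) are extremal, and that in every other extremal pair $X$ is of Klein type. Part I of the proof treats products and defective varieties, part II reduces to Picard number one, and part III finishes with a count of roots.

\begin{proof}[Proof of Theorem \ref{main}, part I]
Assume b). The following argument is close to the product theorem of \cite{wz}. Let $F=X'\times\{x''\}$. A general $h\in F^\vee$ is tangent to $F$ along a linear space of dimension $\df X'$. On this space, tangency to $X$ at $(y,x'')$ amounts to the $\dim X''$ linear equations
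$$h(y\otimes w)=0,\qquad w\in\hat T_{x''}X''/\CC x''.$$
They have a solution, so $F^\vee\subset X^\vee$. A hyperplane tangent to $Z$ at a smooth point is tangent to one of the varieties $F$. Hence $Z^\vee\subset X^\vee$.

From now on let $Z$ be extremal. We use three remarks.
\begin{itemize}
\item[(i)] A linear space in a Segre product lies in a copy of one factor.
\item[(ii)] If $X=X'\times X''$ and $T_xX=T'\oplus T''$, the Hessians of $X$ are the forms
$$\begin{pmatrix}q'&b\\{}^tb&q''\end{pmatrix},$$
where $q',q''$ are arbitrary Hessians of $X',X''$, and $b$ is an arbitrary bilinear form on $T'\times T''$. Indeed, the three kinds of second derivatives of $x'\otimes x''$ lie in independent subspaces of $V/\hat T_xX$. A general $q'$ has corank $\df X'$.
\item[(iii)] The varieties in \eqref{KM} are Hermitian symmetric. So their tangent space at a point is irreducible under the projective automorphisms fixing that point.
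\end{itemize}

Suppose first that $\df X>0$. By \eqref{kernel}, (i) and the irreducibility of $C_X$, there is a simple factor $X'$ such that $\ker q_h\subset T'$ for all $(x,h)\in C_X$ with $h\in U$. Let $X''$ be the product of the other factors, possibly a point. Then
$$\ker q_h=\{v\in\ker q'\mid b(v,\cdot)=0\}.$$
This is nonzero for general $q'$ and $b$, so $\df X'>\dim X''$. In particular $X'$ is in the list \eqref{KM}.

By (iii), for fixed $x$ these kernels span $T'$. The last assertion of Proposition \ref{extremal} then gives $T'\subset T_xZ$ at all smooth points of $Z$. So the general fibre of the projection $Z\to X''$ over its image is all of $X'$, and we are in case b).

Suppose next that $\df X=0$ and that $X$ has at least two simple factors. Consider the irreducible variety of triples $(x,\xi,h)$ with $x\in Z_\reg$, $0\neq\xi\in(T_xZ)^\circ$ and $h\in\gamma^{-1}(x)$. By Proposition \ref{isotropic} a) and (i), there is a simple factor $X'$ such that $v=q_h^{-1}\xi\in T'$ for all triples. Writing $\xi=(\xi',\xi'')$, we obtain
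$$q'v=\xi',\qquad b(v,\cdot)=\xi''.$$

Fix $(x,\xi)$ and a general $q'$. The solutions $v$ of the first equation form an affine space of dimension $\df X'$. For each $v\neq0$, the second equation imposes $\dim X''$ independent conditions on $b$. Since a general $b$ admits a solution, $\df X'\geq\dim X''>0$. Moreover $\xi'$ vanishes on the kernel of a general $q'$, and these kernels span $T'$ by (iii). Thus $\xi'=0$. Again $T'\subset T_xZ$, and we are in case b).
\end{proof}

We may now assume that $G$ is simple, that $\df X=0$, and that $X$ contains an extremal subvariety $Z$. Fix a Borel subgroup $B\subset P$ and a maximal torus in it, and let $L$ be the standard Levi subgroup of $P$. A simple root is called marked if it is not a root of $L$. Let $\rho$ and $\rho_L$ be the half sums of the positive roots of $G$ and $L$, and let $w_L$ be the longest element of the Weyl group of $L$.

\begin{proof}[Proof of Theorem \ref{main}, part II]
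By Proposition \ref{isotropic} c), $X$ contains a line $\ell$ such that $i=-K_X\cdot\ell$ satisfies $n\leq2(i-1)$. Every effective curve class is a sum of classes of Schubert curves. So $\ell$ has the class of the Schubert curve of some marked root $\alpha$, and
\begin{equation}\label{index}
i=\langle2\rho-2\rho_L,\alpha^\vee\rangle=\langle\rho+w_L\rho,\alpha^\vee\rangle=1+\mathrm{ht}(w_L\alpha^\vee).
\end{equation}

Suppose that there is a second marked root $\beta$. Let $c$ be the Coxeter number, so that both the highest root and the highest coroot have height $c-1$. The coroot $w_L\alpha^\vee$ does not involve $\beta^\vee$, so it is not the highest one. Hence $i-1<c-1$.

Let $P_\beta\supset P$ be the maximal parabolic subgroup attached to $\beta$. There is a chain of roots from $\beta$ to the highest root, obtained by adding one simple root at a time. So at least $c-1$ positive roots involve $\beta$, and $\dim G/P_\beta\geq c-1$. The projection $X\to G/P_\beta$ contracts all lines in the class of $\ell$, so its fibres have dimension at least $i-1$, by \S\ref{lines}. Therefore
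$$n\geq(i-1)+(c-1)>2(i-1),$$
a contradiction. So $\alpha$ is the only marked root. As $X$ contains a line, the embedding is minimal.
\end{proof}

The coefficient of $\alpha$ defines a grading $\fg=\bigoplus\fg_j$. At the base point $x$ we have $T^*_xX=\fn=\fg_{\geq1}$. Recall that $\fg_{\pm1}$ are irreducible $L$-modules, and that they generate the Lie algebras $\fg_{\geq1}$ and $\fg_{\leq-1}$ respectively.

\begin{lem}\label{simple}
The cone $E_x$ contains the root vector $e_\alpha$.
\end{lem}

\begin{proof}
Translates of extremal subvarieties are extremal, so the cones $E_y$ form a $G$-invariant family. In particular $E_x$ is $P$-stable.

The subspace $\fg_{\geq2}\subset T_x^*X$ is the annihilator of the invariant distribution defined by $\fg_{-1}$. If $E_x\subset\fg_{\geq2}$, all local vector fields in this distribution are tangent to $Z$. So are their iterated brackets, which span $TX$. This is impossible, as $Z\neq X$.

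So some element of $E_x$ has a nonzero component in $\fg_1$. This component lies in $E_x$, because $E_x$ is a closed cone stable under the grading torus. Then $\PP(E_x\cap\fg_1)$ contains the closed $L$-orbit of $\PP(\fg_1)$, and hence the lowest weight vector $e_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part III]
By Lemma \ref{simple} and Corollary \ref{vmrt},
$$\dim Be_\alpha\leq\dim E_x\leq\dim\hat\sC_x=i-1.$$
The positive roots other than $\alpha$ split into strings $\beta,\beta+\alpha,\dots,\beta+k_\beta\alpha$, where $k_\beta=-\langle\beta,\alpha^\vee\rangle\geq0$. Call such a $\beta$ initial. Counting root spaces gives
$$\dim Be_\alpha=\dim[\mathrm{Lie}\,B,e_\alpha]=1+\sum_{\beta\text{ initial}}k_\beta.$$
The positive roots of $L$ are initial, and by \eqref{index} they contribute $i-2$ to the sum. We conclude that $\dim E_x=i-1$, and that
\begin{equation}\label{nostring}
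\text{no root $\beta$ of $\fn$ is such that $\beta+\alpha$ is a root and $\beta-\alpha$ is not.}
\end{equation}

If $\alpha$ is long (this includes the simply laced case), the strings have at most two members. So \eqref{nostring} says that $e_\alpha$ is central in $\fn$. The centre is $L$-stable, so it contains $\fg_1$, and $\fn$ is abelian.

Let $\alpha$ be short. We use Bourbaki's numbering. The pairs $(B_r,\alpha_r)$, $(C_r,\alpha_1)$ and $(G_2,\alpha_1)$ give $\Sp_{r+1}$, $\PP^{2r-1}$ and $Q^5$, which are Hermitian symmetric under a larger group. In the remaining cases the following roots violate \eqref{nostring}:
$$
\begin{array}{ll}
(C_r,\alpha_k),\ 2\leq k\leq r-1:&\beta=\varepsilon_1+\varepsilon_{k+1},\\
(F_4,\alpha_3):&\beta=\alpha_2+\alpha_3+\alpha_4,\\
(F_4,\alpha_4):&\beta=\alpha_1+2\alpha_2+3\alpha_3+\alpha_4.
\end{array}
$$

So $X$ appears in the table \eqref{table}, and $\hat\sC_x$ is irreducible of dimension $i-1=\dim E_x$. Corollary \ref{vmrt} gives $\dim\sC_x^\vee=\dim\sC_x$. Hence $X$ is a quadric, a Grassmannian of lines, $\Sp_5$ or $\OP$. Since $\df X=0$, the list \eqref{KM} excludes $G(1,2m)$ and $\Sp_5$. Thus $X$ is of Klein type.
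\end{proof}

\section{Dual defective hypersurfaces}

When $\df X=0$, a hypersurface of $X$ has positive defect if and only if it is extremal. So Theorem \ref{main} has the following consequence.

\begin{cor}\label{divisors}
Let $X$ be a homogeneous variety of a simple group, neither of Klein type nor in the list \eqref{KM}. Then the dual of every irreducible hypersurface of $X$, however singular, is a hypersurface.
\end{cor}

To cover all Grassmannians we must still treat the defective ones.

\begin{theo}\label{grass}
Let $Z$ be an irreducible hypersurface of $G(k,m)$, in the Pl\"ucker embedding, with $1\leq k\leq(m-1)/2$. Then $\df Z>0$ if and only if $k=1$ and one of the following holds:
\begin{itemize}
\item[a)] $Z$ consists of the lines meeting a subvariety of codimension two of $\PP^m$;
\item[b)] $m$ is odd, and $Z$ is the closure of the set of lines tangent to a nonlinear hypersurface of $\PP^m$;
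\item[c)] $m$ is even, and $Z$ is a hyperplane section.
\end{itemize}
In these cases $\df Z=1$.
\end{theo}

\begin{proof}
By Corollary \ref{divisors}, Theorem \ref{cayley} and Example \ref{linecomplex}, we may assume that $X=G(1,m)$ with $m\geq4$ even.

Let $x\in Z$ be general, corresponding to a plane $A\subset W=\CC^{m+1}$ with basis $a_1,a_2$. Then $T_xX=\Hom(A,W/A)$ and $N_xX=\Lambda^2(W/A)^*$, and
$$q_\beta(v,v)=2\beta(v(a_1),v(a_2))\qquad\text{for }\beta\in N_xX.$$
These are all the quadrics containing the Segre variety $\sC_x=\PP^1\times\PP^{m-2}$. The hyperplane $T_xZ$ is given by $\mathrm{tr}(\xi v)=0$, for a nonzero $\xi\in\Hom(W/A,A)$.

As $\dim W/A$ is odd, a general $\beta$ has a one dimensional kernel $K$, which is general in $W/A$. The space $\ker q_\beta=\Hom(A,K)$ is not contained in $T_xZ$. So the kernel of $q_\beta|_{T_xZ}$ is $\Hom(A,K)\cap T_xZ$. It is spanned by a homomorphism $v_K$ with image $K$ and kernel $\xi(K)$. In particular $\df Z\leq1$.

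In case c), every Hessian of $Z$ is the restriction of some $q_\beta$, so $\df Z=1$. In case a), every Hessian of $Z$ vanishes on the tangent space to a linear $\PP^{m-1}\subset Z$. Since $\dim Z=2m-3$, it is degenerate, and again $\df Z=1$.

Conversely, assume that $\df Z=1$. For general $h\in N_xZ$, the kernel of the Hessian is the direction of a line in $Z$, by \eqref{kernel}. Let $h$ tend to $\beta$. The corank stays equal to one, so $v_K$ is the direction of a line in $Z$.

{\bf Case 1: $\xi$ has rank one.} Let $y\in\PP(A)$ be its image. The lines with directions $v_K$ sweep out a dense subset of the space $\PP^{m-1}_y$ of all lines through $y$. So $x\in\PP^{m-1}_y\subset Z$. Hence $Z$ consists of the lines meeting the closed set $\{y\mid\PP^{m-1}_y\subset Z\}$. As $Z$ is an irreducible hypersurface, one component of this set suffices, and it has codimension two. This is a).

{\bf Case 2: $\xi$ has rank two.} Then $R=\sC_x\cap\PP(T_xZ)$ is a smooth irreducible hyperplane section of $\sC_x$, and the points $v_K$ are dense in it. So all Hessians of $Z$ at $x$ vanish on $R$.

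The secant lines of $R$ fill $\PP(T_xZ)$. Indeed, a general $v\in T_xZ$ lies in the space $\PP\Hom(A,v(A))\cong\PP^3$, which meets $\sC_x$ in a smooth quadric surface. So $R$ contains a reduced conic whose plane contains $v$.

The Segre variety is nondegenerate and linearly normal. Hence restriction is a bijection from the quadrics containing $\sC_x$ to the quadrics of $\PP(T_xZ)$ containing $R$. Since $N_xX$ has codimension one in $N_xZ$, there is a nonzero $h\in N_xZ$ with zero Hessian, unique up to a scalar.

Take a local parametrization $\phi(u)\in V$ of $Z$, and choose $h=h(u)$ holomorphically. It annihilates $\phi$ and its derivatives of order at most two. Differentiating, we find that $\partial_jh\in N_xZ$, and that
$$(\partial_jh)(\partial_k\partial_l\phi)=-h(\partial_j\partial_k\partial_l\phi).$$
Let $\psi$ be the cubic form with coefficients $h(\partial_j\partial_k\partial_l\phi)$. Its partial derivatives are Hessians of $Z$, so $\psi$ is singular along $R$. It then vanishes on all secant lines of $R$, whence $\psi=0$.

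Thus $\partial_jh$ has zero Hessian, and is proportional to $h$. So the hyperplane $h$ is constant and contains $Z$. This is c), because hyperplane sections of $X$ are irreducible.
\end{proof}

\section{Varieties which need not be homogeneous}

We shall use two classification results.

By \cite{ein} and \cite{fed}, a smooth nondegenerate proper subvariety of a projective space whose dual is smooth is a quadric, a Segre variety $\PP^1\times\PP^b$, the Grassmannian $G(1,4)$, or $\Sp_5$.

By a theorem of Mok \cite{mok}, a Fano manifold of Picard number one is isomorphic to a variety of the table \eqref{table} as soon as its variety of minimal rational tangents at a general point is projectively equivalent to the corresponding $\sC_x$.

\begin{theo}\label{smooth}
Let $X\subset\PP$ be smooth, of dimension $n$ and Picard number one, with $\df X=0$. Assume that the cone $E_x$ of Definition \ref{Ex} is nonzero for general $x$. Then $X$ is a Fano manifold covered by lines, of index $i\geq n/2+1$, and $\dim E_x\leq i-1$ for general $x$.

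If equality holds for general $x$, then $X$ is isomorphic to $Q^n$, to $G(1,2m-1)$ or to $\OP$. Conversely, equality holds for the varieties of Klein type.
\end{theo}

\begin{proof}
The first assertions follow from Proposition \ref{isotropic} and Corollary \ref{vmrt}. If $X$ is of Klein type, $\PP(E_x)$ is a nonempty $P$-stable subset of the orbit $\PP(D_x)$, so $\dim E_x=i-1$.

Assume that $\dim E_x=i-1$ for general $x$. Since $\sC_x$ is smooth of pure dimension $i-2$, Corollary \ref{vmrt} gives a component $\sC$ with $\sC^\vee=q_h(\sC)$. In particular $\sC^\vee$ is smooth.

Suppose that $\sC$ is degenerate. Then $\sC^\vee$ is a smooth cone, hence linear. So $\sC$ is linear of dimension $n/2-1$, and its lines sweep out a linear space $F\cong\PP^{n/2}$ in $X$. On every line of $F$ through $x$, the bundle $\sN_{F/X}$ is globally generated of degree $0$, hence trivial. So $\sN_{F/X}$ is trivial \cite[Ch.~I, Thm.~3.2.1]{oss}, and $F\cdot F=0$.

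The deformations of $F$ with trivial normal bundle form a family $\mathcal F\to T$, with $T$ smooth irreducible of dimension $n/2$, and the map $\mathcal F\to X$ is \'etale. Two distinct members through a general point $x'$ would give disjoint components of $\sC_{x'}$. They would meet only at $x'$, and transversally, contradicting $F\cdot F=0$. So $\mathcal F\to X$ is birational, hence an open immersion. A divisor of $T$ avoiding $[F]$ now gives a nonzero effective divisor of $X$ disjoint from $F$. This is impossible in Picard number one.

So $\sC$ is nondegenerate, and it is one of the varieties listed by Ein and Fedorov. Its type is determined by $n$ and $i$. In each case $2\dim\sC\geq n-1$, so any other component of $\sC_x$ would meet $\sC$. As $\sC_x$ is smooth, $\sC_x=\sC$.

Finally, $\sC$ lies on the smooth quadric $\{q_h=0\}$. This excludes $G(1,4)$, and $\PP^1\times\PP^b$ with $b$ even, since all quadrics containing these varieties are singular. For the remaining cases $Q^{n-2}$, $\PP^1\times\PP^{2m-3}$ and $\Sp_5$, Mok's theorem gives the result.
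\end{proof}

\begin{thebibliography}{GKZ}

\bibitem[AG]{ag} M. A. Akivis, V. V. Goldberg, \emph{The geometry of lightlike hypersurfaces on manifolds endowed with a conformal structure of Lorentzian signature}, in: Differential Geometry and Applications (Brno, 1998), Masaryk Univ., Brno, 1999.

\bibitem[Ca]{cat} F. Catanese, \emph{Cayley forms and self dual varieties}, arXiv:1112.6168.

\bibitem[Ce]{cecil} T. E. Cecil, \emph{Lie Sphere Geometry}, 2nd ed., Springer, 2008.

\bibitem[Ch]{chaput} P.-E. Chaput, \emph{Dual varieties of subvarieties of homogeneous spaces}, arXiv:math/0702829.

\bibitem[E]{ein} L. Ein, \emph{Varieties with small dual varieties, I}, Invent. Math. 86 (1986), 63--74.

\bibitem[F]{fed} T. Fedorov, \emph{On dual varieties of smooth projective varieties}, preprint (2026), arXiv:2611.34498.

\bibitem[GKZ]{gkz} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

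\bibitem[H]{hwang} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes 6 (2001), 335--393.

\bibitem[KnM]{knop} F. Knop, G. Menzel, \emph{Duale Variet\"aten von Fahnenvariet\"aten}, Comment. Math. Helv. 62 (1987), 38--61.

\bibitem[Ko]{kohn} K. Kohn, \emph{Coisotropic hypersurfaces in Grassmannians}, arXiv:1607.05932.

\bibitem[KoM]{km} K. Kohn, J. Mathews, \emph{Isotropic and coisotropic subvarieties of Grassmannians}, arXiv:1901.06584.

\bibitem[LM]{lm} J. M. Landsberg, L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem[Li]{lich} W. Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. 84 (1982), 605--608.

\bibitem[M]{mok} N. Mok, \emph{Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents}, AMS/IP Stud. Adv. Math. 42 (2008), 41--61.

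\bibitem[OSS]{oss} C. Okonek, M. Schneider, H. Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Birkh\"auser, 1980.

\bibitem[PT]{pt} V. L. Popov, E. A. Tevelev, \emph{Self-dual projective algebraic varieties associated with symmetric spaces}, Encyclopaedia Math. Sci. 132, Springer, 2004, 131--167.

\bibitem[T]{tev} E. A. Tevelev, \emph{Projective Duality and Homogeneous Spaces}, Encyclopaedia Math. Sci. 133, Springer, 2005.

\bibitem[WZ]{wz} J. Weyman, A. Zelevinsky, \emph{Multiplicative properties of projectively dual varieties}, Manuscripta Math. 82 (1994), 139--148.

\end{thebibliography}

\end{document}
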